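\documentclass[a4paper,12pt,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage[hmargin=2.5cm,vmargin=2.5cm]{geometry}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\newcommand\cC{{\mathcal C}}
\newcommand\cL{{\mathcal L}}
\newcommand\cM{{\mathcal M}}
\newcommand\cN{{\mathcal N}}
\newcommand\cR{{\mathcal R}}
\newcommand\cW{{\mathcal W}}
\newcommand\bR{{\mathbb R}}
\newcommand\fD{{\mathfrak D}}
\newcommand\one{{\mathbf 1}}
\newcommand{\ve}{\varepsilon}

\begin{document}

\title[A short proof of linear response]{A short proof of linear response for\\
intermittent maps with a critical point}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of Lepp\"anen's linear response theorem
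for a two-parameter family of interval maps with a neutral fixed point and a
critical point. Two elementary inequalities for weighted variation norms bound
the response series by a telescoping sum, so that no inducing scheme,
distortion bound or rate of mixing is needed. The argument also shows that the
invariant density is differentiable in norm, and it allows any integrability
exponent $q>1$ for the observable.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Let $\alpha\ge0$ and $\beta\ge1$ satisfy $\alpha\beta<1$, and define
$T_{\alpha,\beta}:[0,1]\to[0,1]$ by
\begin{equation}\label{eq:map}
T_{\alpha,\beta}(x)=
\begin{cases}
x(1+2^\alpha x^\alpha), & x\in[0,\tfrac12),\\
(2x-1)^\beta, & x\in[\tfrac12,1].
\end{cases}
\end{equation}
When $\beta=1$ this is the map of Liverani, Saussol and Vaienti \cite{LSV}.
When $\beta>1$ there is a critical point at $\frac12$, whose image is the fixed
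point $0$. The family was studied by Cui \cite{Cui}; see also Inoue
\cite{Inoue}. Each of these maps preserves exactly one absolutely continuous
probability measure $\mu_{\alpha,\beta}$. Lepp\"anen \cite{Lep} proved that
$\int\phi\,d\mu_{\alpha,\beta}$ is a differentiable function of
$(\alpha,\beta)$ for sufficiently integrable $\phi$, and expressed the
derivative as an absolutely convergent series. Our purpose is to give a simpler
proof of this theorem.

Series of this kind go back to Ruelle \cite{Ruelle} in the uniformly hyperbolic
case, and the subject is surveyed in \cite{Baladi}. For intermittent maps the
difficulty is that the transfer operator has no spectral gap. Two ways around
it were found for $\beta=1$. Baladi and Todd \cite{BT} combined invariant cones
with polynomial bounds on the decay of correlations. Korepanov \cite{Kor} and
Bahsoun and Saussol \cite{BS} differentiated the invariant density of the first
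return map to $[\frac12,1]$. This second method requires estimates on the mixed
derivatives of infinitely many branches, and it expresses the response through
the induced system.

The proof in \cite{Lep}, which is the only one we know of for the family
\eqref{eq:map}, follows the first method. It uses distortion estimates for the
first return map, the memory loss theorem of Korepanov and Lepp\"anen
\cite{KL}, a cone of $C^3$ functions, two derivatives in the parameters, and
interpolation between $L^p$ spaces. The same two methods underlie the later
work on random intermittent maps \cite{DGS,Quenched} and on intermittent circle
maps \cite{Etubi}. The proof below uses only calculus and basic real analysis.
The references serve to credit ideas, and no result on dynamical systems or
Markov chains is assumed.

\subsection*{Notation and conventions}
We write $m$ for Lebesgue measure on $[0,1]$ and $m(\varphi)=\int\varphi\,dm$.
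Derivatives in $x$ are written $\varphi'$ or $\varphi^{(j)}$, and
$\partial_1,\partial_2$ are the derivatives in $\alpha,\beta$. Smooth means
$C^\infty$, and ``decreasing'' is meant in the weak sense. A property holds
locally on $(0,1]$ if it holds on $[t,1]$ for every $t\in(0,1)$. The letter $C$
stands for a constant that need not be the same at each occurrence.

\subsection{Setting and main result}
The parameter $\gamma=(\alpha,\beta)$ ranges over
\[
\fD=\{(\alpha,\beta)\in[0,1)\times[1,\infty):\alpha\beta<1\}.
\]
Let $f_{\gamma,1}:[0,\frac12]\to[0,1]$ and $f_{\gamma,2}:[\frac12,1]\to[0,1]$
be the two branches of $T_\gamma$, and let $g_{\gamma,i}=f_{\gamma,i}^{-1}$.
Both inverse branches are increasing and concave. By the implicit function
theorem they are smooth in $(\gamma,x)\in\fD\times(0,1]$, and \eqref{eq:map}
gives
\begin{equation}\label{eq:g}
\tfrac x2\le g_{\gamma,1}(x)\le x,\qquad
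\tfrac13\le g_{\gamma,1}'(x)\le1,\qquad
g_{\gamma,2}(x)=\tfrac12(1+x^{1/\beta}).
\end{equation}
The transfer operator of $T_\gamma$ is
\[
\cL_\gamma=\cN_{\gamma,1}+\cN_{\gamma,2},\qquad
\cN_{\gamma,i}\varphi=g_{\gamma,i}'\cdot\varphi\circ g_{\gamma,i}.
\]
It satisfies $m(\psi\,\cL_\gamma\varphi)=m(\varphi\cdot\psi\circ T_\gamma)$ for
measurable $\varphi,\psi\ge0$. In particular it preserves integrals and does
not increase the $L^1(m)$ norm. The perturbation is described by
$X_{\gamma,i}=(\partial_if_{\gamma,i})\circ g_{\gamma,i}$, that is,
\begin{equation}\label{eq:X}
X_{\gamma,1}=2^\alpha g_{\gamma,1}^{1+\alpha}\log(2g_{\gamma,1}),\qquad
X_{\gamma,2}(x)=\tfrac1\beta\,x\log x.
\end{equation}
Let $h_\gamma$ be the density of $\mu_\gamma$, and put
$\cR_\phi(\gamma)=\int\phi\,d\mu_\gamma$. The existence and uniqueness of
$h_\gamma$, and its smoothness on $(0,1]$, are proved in
Lemma~\ref{lem:density}.

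For $0<r\le1$, let $\cW_r$ be the space of locally absolutely continuous
functions $\varphi:(0,1]\to\bR$ whose \emph{weighted variation}
\[
V_r(\varphi)=|\varphi(1)|+\int_0^1x^r|\varphi'(x)|\,dx
\]
is finite. It is a Banach space, being isometric to $\bR\oplus L^1(x^r\,dx)$.
The norm $V_r$ decreases as $r$ increases. Since
$|\varphi(x)|\le|\varphi(1)|+\int_x^1|\varphi'|\,dm$, we have
\begin{equation}\label{eq:pointwise}
|\varphi(x)|\le V_r(\varphi)\,x^{-r}.
\end{equation}
So for $r<1$, convergence in $\cW_r$ implies convergence pointwise and in
$L^1(m)$.

\begin{thm}[Linear response]\label{thm:main}
Let $\gamma=(\alpha,\beta)\in\fD$, and set
$u_i=(X_{\gamma,i}\,\cN_{\gamma,i}h_\gamma)'$ for $i=1,2$.
\begin{itemize}
\item[(a)] Let $1+\alpha-\frac1\beta<s<1$. Then $h_\eta\in\cW_s$ for all
$\eta\in\fD$ near $\gamma$, the sums $\sum_{k\ge0}V_s(\cL_\gamma^ku_i)$ are
finite, and
\[
V_s\Bigl(h_{\gamma+\delta}-h_\gamma
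+\sum_{i=1}^2\delta_i\sum_{k=0}^\infty\cL_\gamma^ku_i\Bigr)=o(|\delta|)
\]
as $\delta=(\delta_1,\delta_2)\to0$ with $\gamma+\delta\in\fD$.
\item[(b)] Let $\phi:[0,1]\to\bR$ be measurable, with
\begin{equation}\label{eq:lq}
\int_0^1|\phi(x)|^q\,x^{\frac1\beta-\alpha-1}\,dx<\infty
\quad\text{for some }q>1.
\end{equation}
Then $\sum_{k\ge0}\int|\phi\,\cL_\gamma^ku_i|\,dm<\infty$ for $i=1,2$. The
function $\cR_\phi$ is defined near $\gamma$ in $\fD$ and is differentiable at
$\gamma$. For every unit vector $v=(v_1,v_2)$,
\[
\lim_{t\to0}\frac{\cR_\phi(\gamma-tv)-\cR_\phi(\gamma)}t
=\sum_{i=1}^2v_i\sum_{k=0}^\infty\int_0^1\phi\cdot
\cL_\gamma^k\bigl[(X_{\gamma,i}\,\cN_{\gamma,i}h_\gamma)'\bigr]\,dm.
\]
\end{itemize}
\end{thm}

\begin{remark}
Part (b) contains \cite[Theorem 1.1]{Lep}, which assumes $\alpha>0$ and
$q>(1-\alpha\beta)^{-1}$. The case $\alpha=0$ is outlined in a remark there.
For the one-parameter family with $\beta=1$, differentiability of the density
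in weighted supremum norms is known from \cite{Kor,BS}.
\end{remark}

\begin{remark}\label{rem:boundary}
At boundary points of $\fD$, derivatives and limits are taken within $\fD$.
This is also what is proved in \cite[Section 5]{Lep}. That paper sets
$\cR_\phi(\alpha,\beta)=\cR_\phi(\alpha,1)$ for $\beta<1$, but the extended
function generally has no two-sided derivative at $\beta=1$; see
Remark~\ref{rem:corner}.
\end{remark}

The proof has three steps, whose sources are as follows.

\begin{itemize}
\item[(1)] We show that $\sum_k\cL_\gamma^k$ is a bounded operator from the
mean-zero functions in $\cW_{s-\alpha}$ to $\cW_s$. The use of decreasing
densities and their lower bounds for piecewise convex maps goes back to Lasota
and Yorke \cite{LY}; see also \cite{Inoue,LSV,Cui}, and \cite{CL} for
exponential memory loss. The way we combine a drift inequality with a coupling
inequality comes from the proofs of Harris' theorem by Hairer and Mattingly
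\cite{HM} and, most closely, by Ca\~nizo and Mischler
\cite[Sections 3 and 4]{CM}. Our main observation is that their argument
applies to the deterministic map $T_\gamma$ once one uses the norms $V_r$. The
reason is Khinchine's representation of a decreasing density as a mixture of
the densities $t^{-1}\one_{(0,t]}$ \cite[Section V.9]{Feller}: the norm $V_r$
is the total variation of the mixing measure with weight $t^{r-1}$. Mixtures of
a different kind were used for fractional linear maps in \cite{BKZ}.
\smallskip
\item[(2)] We note that $\cL_\gamma$ preserves complete monotonicity. A bound
on $h_\gamma$ then gives bounds on all its derivatives, and there are no cone
constants to choose. The facts about completely monotone functions used here
are classical \cite[Section XIII.4]{Feller}. Complete monotonicity of
$g_{\gamma,1}'$ is a case of a known property of inverse Laplace exponents
\cite[Chapter VII]{Bertoin}. We include the proofs.
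\smallskip
\item[(3)] We apply the standard identity
$h_\eta-h_\gamma=\sum_k\cL_\gamma^k(\cL_\eta-\cL_\gamma)h_\eta$, versions of
which are used for expanding maps in \cite{Baladi,Kor,BS}. Step (1) loses a
factor $x^{-\alpha}$. As Baladi and Todd \cite{BT} observed, the vanishing of
$X_{\gamma,1}$ at the origin makes up for this loss.
\end{itemize}

\subsection*{Organization of the paper}
Steps (1) and (2) occupy Sections~\ref{sec:memory} and~\ref{sec:cm}.
Section~\ref{sec:parameter} estimates the derivative of the transfer operator
in the parameters, and Section~\ref{sec:proof} completes step (3).

\section{Loss of memory in weighted variation}\label{sec:memory}

In this section $\gamma=(\alpha,\beta)\in\fD$ is fixed and omitted from the
subscripts.

Let $\cC$ be the cone of nonnegative, decreasing, integrable and locally
absolutely continuous functions on $(0,1]$. We have $\cL\cC\subset\cC$, because
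$g_1$ and $g_2$ are smooth, increasing and concave. If $\varphi\in\cC$, then
$\varphi(x)=\varphi(1)+\int_x^1|\varphi'|\,dm$, and Tonelli's theorem gives
\begin{equation}\label{eq:cone}
V_r(\varphi)=r\int_0^1x^{r-1}\varphi(x)\,dx,
\qquad\text{in particular}\qquad V_1(\varphi)=m(\varphi).
\end{equation}
For $\varphi\in\cW_1$, put
$\varphi_\pm(x)=\varphi(1)^\pm+\int_x^1(-\varphi')^\pm\,dm$, where
$t^\pm=\max\{\pm t,0\}$. Then
\begin{equation}\label{eq:jordan}
\varphi=\varphi_+-\varphi_-,\qquad\varphi_\pm\in\cC,\qquad
V_r(\varphi)=V_r(\varphi_+)+V_r(\varphi_-)\quad\text{for all }r.
\end{equation}
It follows that
\begin{equation}\label{eq:contraction}
V_1(\cL\varphi)\le m(\cL\varphi_+)+m(\cL\varphi_-)=V_1(\varphi).
\end{equation}

We call a triple $(a,s,K)$ with $K>0$ \emph{admissible} for $\gamma$ if
\begin{equation}\label{eq:admissible}
a\ge1-\frac1\beta+\frac1K\qquad\text{and}\qquad a+\alpha\le s<1.
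\end{equation}
Such triples exist because $\alpha\beta<1$, and they satisfy $0<a\le s<1$.

\begin{lem}[Drift]\label{lem:drift}
Let $(a,s,K)$ be admissible, and put $c=1-2^{a-1}$. For all $\varphi\in\cW_a$,
\[
V_a(\cL\varphi)\le V_a(\varphi)-ac\,V_s(\varphi)+KV_1(\varphi).
\]
\end{lem}

\begin{proof}
By \eqref{eq:jordan} we may assume that $\varphi\in\cC$. Then \eqref{eq:cone}
gives
\[
V_a(\cL\varphi)=a\int_0^1(Tx)^{a-1}\varphi(x)\,dx.
\]
Convexity gives $(1+\xi)^{a-1}\le1-c\xi$ for $0\le\xi\le1$. For $x<\frac12$ we
take $\xi=(2x)^\alpha\ge x^{s-a}$ and obtain
\[
(Tx)^{a-1}\le x^{a-1}-c\,x^{s-1}.
\]
The right side is nonnegative on all of $(0,1]$. By \eqref{eq:cone}, the
interval $(0,\frac12)$ therefore contributes at most
$V_a(\varphi)-\frac{ac}sV_s(\varphi)$. On $[\frac12,1]$ we have
$\varphi\le2m(\varphi)$, so this interval contributes at most
\[
2a\,m(\varphi)\int_{1/2}^1(2x-1)^{\beta(a-1)}\,dx
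=\frac{a\,m(\varphi)}{\beta(a-1+\frac1\beta)}\le KV_1(\varphi).
\]
Adding the two contributions and using $s<1$ proves the lemma.
\end{proof}

\begin{lem}[Coupling]\label{lem:coupling}
Let $0<s<1$ and let $N\ge1$ be an integer. For all $\varphi\in\cW_s$ with
$m(\varphi)=0$,
\[
V_1(\varphi)\le3^N\bigl(V_1(\varphi)-V_1(\cL^N\varphi)\bigr)
+2N^{s-1}V_s(\varphi).
\]
\end{lem}

\begin{proof}
For $0<y\le\frac12$ we have $f_1(y)\ge y(1+2y)$, and hence
$1/y-1/f_1(y)\ge2/(1+2y)\ge1$. Thus $1/g_1(x)\ge1/x+1$, and the $N$th iterate
of $g_1$ maps $(0,1]$ into $(0,1/N]$. Since $g_1'\ge\frac13$, every
$\psi\in\cC$ satisfies
\begin{equation}\label{eq:lower}
\cL^N\psi\ge\cN_1^N\psi\ge3^{-N}\psi(1/N)\qquad\text{on }(0,1].
\end{equation}
Splitting the integral that defines $V_1(\psi)$ at $1/N$, we also get
\[
m(\psi)=V_1(\psi)\le\psi(1/N)+N^{s-1}V_s(\psi).
\]
We apply these two bounds to $\psi=\varphi_\pm$. Since $m(\varphi)=0$, we have
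$m(\varphi_\pm)=\frac12V_1(\varphi)$, so
\[
\cL^N\varphi_\pm\ge\kappa:=
3^{-N}\bigl(\tfrac12V_1(\varphi)-N^{s-1}V_s(\varphi)\bigr).
\]
Whatever the sign of $\kappa$, both functions $\cL^N\varphi_\pm-\kappa$ lie in
$\cC$, and their difference is $\cL^N\varphi$. Therefore
\[
V_1(\cL^N\varphi)\le m(\cL^N\varphi_+-\kappa)+m(\cL^N\varphi_--\kappa)
=V_1(\varphi)-2\kappa,
\]
which is the stated inequality.
\end{proof}

\begin{lem}[Summable loss of memory]\label{lem:sum}
Let $(a,s,K)$ be admissible. There is a constant $C$, depending only on
$(a,s,K)$, such that
\[
\sum_{k=0}^\infty V_s(\cL^k\varphi)\le C\,V_a(\varphi)
\qquad\text{for all $\varphi\in\cW_a$ with $m(\varphi)=0$.}
\]
\end{lem}

\begin{proof}
Choose $N$ with $2KN^{s-1}\le ac/2$. The functions $\varphi_k=\cL^k\varphi$
have mean zero, and they lie in $\cW_a$ by Lemma~\ref{lem:drift}. Apply that
lemma to $\varphi_k$ and bound its last term by Lemma~\ref{lem:coupling}. This
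gives
\[
\tfrac{ac}2V_s(\varphi_k)\le V_a(\varphi_k)-V_a(\varphi_{k+1})
+3^NK\bigl(V_1(\varphi_k)-V_1(\varphi_{k+N})\bigr).
\]
The right side telescopes when summed over $k$. With \eqref{eq:contraction} we
find
\[
\frac{ac}2\sum_{k=0}^\infty V_s(\varphi_k)
\le V_a(\varphi)+3^NK\sum_{k=0}^{N-1}V_1(\varphi_k)
\le(1+3^NKN)\,V_a(\varphi).\qedhere
\]
\end{proof}

\section{Complete monotonicity and invariant measures}\label{sec:cm}

A smooth function $\varphi$ on an interval is \emph{completely monotone} if
$(-1)^j\varphi^{(j)}\ge0$ for all $j\ge0$. Let $\cM$ be the cone of completely
monotone functions on $(0,1]$.

\begin{lem}\label{lem:cm}
The cone $\cM$ has the following properties.
\begin{itemize}
\item[(i)] For $\gamma\in\fD$ and $i=1,2$, we have $g_{\gamma,i}'\in\cM$ and
$\cN_{\gamma,i}\cM\subset\cM$.
\item[(ii)] If $\varphi\in\cM$, then
$|\varphi^{(j)}(x)|\le j!\,(2/x)^j\varphi(x/2)$ for all $j\ge0$ and
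$x\in(0,1]$.
\item[(iii)] If $\varphi_n\in\cM$ converge pointwise to
$\varphi:(0,1]\to\bR$, then $\varphi\in\cM$, and
$\varphi_n^{(j)}\to\varphi^{(j)}$ locally uniformly on $(0,1]$ for every
$j\ge0$.
\end{itemize}
\end{lem}

\begin{proof}
(i) Call a smooth function $n$-monotone if the sign conditions hold for
$0\le j\le n$. By Leibniz' rule, this property is preserved by products.
Induction on $n$, using $-(\varphi\circ g)'=g'\cdot(-\varphi')\circ g$, then
gives the rule
\begin{equation}\label{eq:rule}
\text{$\varphi$ is $n$-monotone and $g'$ is $(n-1)$-monotone}
\ \Longrightarrow\ \text{$\varphi\circ g$ is $n$-monotone}.
\end{equation}
The powers $x^{-r}$ with $r\ge0$ are completely monotone. Hence so are
$g_{\gamma,2}'(x)=\frac1{2\beta}x^{1/\beta-1}$ and
$f_{\gamma,1}''(x)=\alpha(1+\alpha)2^\alpha x^{\alpha-1}$. Taking
$\varphi(t)=1/t$ and $g=f_{\gamma,1}'$ in \eqref{eq:rule}, we see that
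$1/f_{\gamma,1}'$ is completely monotone. Now
\[
g_{\gamma,1}'=(1/f_{\gamma,1}')\circ g_{\gamma,1}.
\]
This function is positive, and by \eqref{eq:rule} it is $n$-monotone as soon as
it is $(n-1)$-monotone. So $g_{\gamma,1}'\in\cM$. The inclusions
$\cN_{\gamma,i}\cM\subset\cM$ follow from \eqref{eq:rule} and the statement
about products.

(ii) Expand $\varphi(x/2)$ about $x$ to order $j$ by Taylor's formula. All
terms, including the remainder, are nonnegative, and the term of order $j$ is
$|\varphi^{(j)}(x)|(x/2)^j/j!$.

(iii) By (ii), $|\varphi_n^{(j)}|\le j!\,(2/t)^j\sup_\ell\varphi_\ell(t/2)$ on
$[t,1]$, for all $n$ and $j$. The claim follows from the Arzel\`a--Ascoli
theorem.
\end{proof}

\begin{lem}\label{lem:density}
For each $\gamma\in\fD$, the map $T_\gamma$ has a unique invariant probability
density $h_\gamma$. It belongs to $\cM$, and
\begin{equation}\label{eq:exact}
\cL_\gamma^n\varphi\to m(\varphi)\,h_\gamma\quad\text{in $L^1(m)$,
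for every $\varphi\in L^1(m)$.}
\end{equation}
If $(a,s,K)$ is admissible for $\gamma$, then $V_s(h_\gamma)$ is bounded by a
constant depending only on $(a,s,K)$.
\end{lem}

\begin{proof}
Take any admissible triple. The function $\cL_\gamma\one-\one$ has mean zero,
and $V_a(\cL_\gamma\one-\one)\le2+K$ by Lemma~\ref{lem:drift}. By
Lemma~\ref{lem:sum}, the sequence
\[
\cL_\gamma^n\one=\one+\sum_{k=0}^{n-1}\cL_\gamma^k(\cL_\gamma\one-\one)
\]
converges in $\cW_s$ to a function $h_\gamma$ with $V_s(h_\gamma)\le1+C(2+K)$.
The convergence holds in $L^1(m)$, so $h_\gamma$ is an invariant probability
density. It also holds pointwise, so $h_\gamma\in\cM$ by
Lemma~\ref{lem:cm}(i) and (iii).

For $\varphi\in C^1[0,1]$, we obtain \eqref{eq:exact} by applying
Lemma~\ref{lem:sum} to $\varphi-m(\varphi)$. It extends to all of $L^1(m)$,
because $C^1[0,1]$ is dense and $\cL_\gamma$ does not increase the norm.
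Uniqueness follows from \eqref{eq:exact}.
\end{proof}

\section{Parameter dependence of the transfer operator}\label{sec:parameter}

Differentiating $f_{\gamma,i}(g_{\gamma,i}(x))=x$ in the parameter gives
$\partial_ig_{\gamma,i}=-X_{\gamma,i}\,g_{\gamma,i}'$. Let $\varphi$ be smooth
on $(0,1]$, with primitive $\Phi$, so that
$\cN_{\gamma,i}\varphi=(\Phi\circ g_{\gamma,i})'$. Only the $i$th branch
depends on the $i$th parameter. Exchanging the two derivatives, we recover the
usual formula
\begin{equation}\label{eq:dL}
\partial_i\cL_\gamma\varphi
=(\varphi\circ g_{\gamma,i}\cdot\partial_ig_{\gamma,i})'
=-(X_{\gamma,i}\,\cN_{\gamma,i}\varphi)'.
\end{equation}

Now fix $\gamma=(\alpha,\beta)$ and $s$ as in Theorem~\ref{thm:main}(a), and
put
\[
\sigma=1-\tfrac1\beta,\qquad a=s-\alpha,\qquad\ve=\tfrac13(a-\sigma)>0.
\]
The triple $(a,s,1/\ve)$ is admissible for $\gamma$. Choose a compact rectangle
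$B\subset\fD$ that is a neighborhood of $\gamma$ relative to $\fD$, and is so
small that
\[
|\tilde\alpha-\alpha|\le\ve/4\quad\text{and}\quad
|1/\tilde\beta-1/\beta|\le\ve/4
\qquad\text{for all }(\tilde\alpha,\tilde\beta)\in B.
\]
Then the triple $(\sigma+\ve/2,\ \sigma+\alpha+\ve,\ 4/\ve)$ is admissible for
every $\eta\in B$. By Lemma~\ref{lem:density} and \eqref{eq:pointwise},
\begin{equation}\label{eq:h}
h_\eta\in\cW_{\sigma+\alpha+\ve}\subset\cW_s\quad\text{and}\quad
h_\eta(x)\le Cx^{-\sigma-\alpha-\ve}\qquad\text{for all }\eta\in B.
\end{equation}
From here on, constants depend only on $\gamma$ and $s$. For
$\theta,\eta\in B$ and $i=1,2$, define
\[
u_i^{\theta,\eta}=(X_{\theta,i}\,\cN_{\theta,i}h_\eta)',
\qquad\text{so that}\qquad u_i^{\gamma,\gamma}=u_i.
\]

\begin{lem}\label{lem:source}
Let $i\in\{1,2\}$.
\begin{itemize}
\item[(i)] For all $\theta,\eta\in B$, we have $m(u_i^{\theta,\eta})=0$ and
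$V_a(u_i^{\theta,\eta})\le C$.
\item[(ii)] Let $\theta_n,\eta_n\in B$. If $\theta_n\to\gamma$ and
$h_{\eta_n}\to h_\gamma$ pointwise, then $V_a(u_i^{\theta_n,\eta_n}-u_i)\to0$.
\end{itemize}
\end{lem}

\begin{proof}
Write $\theta=(\tilde\alpha,\tilde\beta)$, and let $j\in\{0,1,2\}$. Since
$h_\eta$ is decreasing, \eqref{eq:g} gives
\[
\cN_{\theta,1}h_\eta(x)\le h_\eta(x/2),\qquad
\cN_{\theta,2}h_\eta(x)\le x^{1/\tilde\beta-1}h_\eta(1/2).
\]
Both functions on the left lie in $\cM$. So \eqref{eq:h} and
Lemma~\ref{lem:cm}(ii) yield
\[
|(\cN_{\theta,1}h_\eta)^{(j)}(x)|\le Cx^{-\sigma-\alpha-\ve-j},\qquad
|(\cN_{\theta,2}h_\eta)^{(j)}(x)|\le Cx^{-\sigma-\ve-j}.
\]
By \eqref{eq:X}, $X_{\theta,1}=F\circ g_{\theta,1}$ with
$F(y)=2^{\tilde\alpha}y^{1+\tilde\alpha}\log(2y)$, and
\[
|F^{(j)}(y)|\le Cy^{1+\tilde\alpha-j}(1+|\log y|)\le Cy^{1+\alpha-\ve-j}
\qquad(0<y\le\tfrac12).
\]
We have $x/2\le g_{\theta,1}(x)\le x$ and $0<g_{\theta,1}'\le1$, and
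Lemma~\ref{lem:cm}(ii) applied to $g_{\theta,1}'$ gives
$|g_{\theta,1}''(x)|\le2/x$. The chain rule for $X_{\theta,1}$, and the
explicit formula for $X_{\theta,2}$, now show that
\[
|X_{\theta,1}^{(j)}(x)|\le Cx^{1+\alpha-\ve-j},\qquad
|X_{\theta,2}^{(j)}(x)|\le Cx^{1-\ve-j}.
\]
Since $\sigma+2\ve=a-\ve$, Leibniz' rule gives, for both values of $i$,
\begin{equation}\label{eq:product}
|(X_{\theta,i}\,\cN_{\theta,i}h_\eta)^{(j)}(x)|\le Cx^{1-a+\ve-j}.
\end{equation}

By the case $j=0$, the product $X_{\theta,i}\,\cN_{\theta,i}h_\eta$ tends to
$0$ at the origin. It also vanishes at $1$, because $X_{\theta,i}(1)=0$. Its
derivative $u_i^{\theta,\eta}$ is integrable by the case $j=1$, and so has mean
zero. The cases $j=1,2$ give
\begin{equation}\label{eq:dominated}
|u_i^{\theta,\eta}(1)|\le C,\qquad
x^a\,|(u_i^{\theta,\eta})'(x)|\le Cx^{\ve-1}.
\end{equation}
This proves (i).

Under the assumptions of (ii), $h_{\eta_n}^{(j)}\to h_\gamma^{(j)}$ locally
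uniformly, by Lemma~\ref{lem:cm}(iii). Since $g_{\theta,i}(x)$ and
$X_{\theta,i}(x)$ are smooth in $(\theta,x)$, it follows that
$u_i^{\theta_n,\eta_n}\to u_i$ and $(u_i^{\theta_n,\eta_n})'\to u_i'$ at every
point of $(0,1]$. By \eqref{eq:dominated}, dominated convergence gives (ii).
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

\subsection{Response of the density}
We keep the notation of Section~\ref{sec:parameter}. By Lemma~\ref{lem:sum},
\[
G=\sum_{k=0}^\infty\cL_\gamma^k
\]
is a bounded linear operator from the mean-zero functions in $\cW_a$ to
$\cW_s$. The same lemma and Lemma~\ref{lem:source}(i) show that
$\sum_kV_s(\cL_\gamma^ku_i)<\infty$.

Let $\eta=\gamma+\delta\in B$, so that $h_\eta\in\cW_s$ by \eqref{eq:h}.
Consider the mean-zero function $w_\delta=h_\eta-\cL_\gamma h_\eta$. By the
invariance of $h_\eta$ and \eqref{eq:dL},
\begin{equation}\label{eq:w}
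w_\delta(x)=(\cL_\eta-\cL_\gamma)h_\eta(x)
=-\sum_{i=1}^2\delta_i\int_0^1u_i^{\gamma+t\delta,\eta}(x)\,dt.
\end{equation}
The integrands are smooth in $(t,x)\in[0,1]\times(0,1]$. We may therefore
differentiate in $x$ under the integral sign, and by Tonelli's theorem the
$V_a$ norm of each integral is at most the integral of the $V_a$ norms.
Lemma~\ref{lem:source}(i) gives $V_a(w_\delta)\le C|\delta|$.

The partial sums of $Gw_\delta$ are $h_\eta-\cL_\gamma^nh_\eta$. Hence
\eqref{eq:exact} shows that
\begin{equation}\label{eq:resolvent}
h_{\gamma+\delta}-h_\gamma=Gw_\delta.
\end{equation}
In particular $V_s(h_{\gamma+\delta}-h_\gamma)\le C|\delta|$, so
$h_{\gamma+\delta}\to h_\gamma$ pointwise as $\delta\to0$. By
Lemma~\ref{lem:source}(ii),
\[
\omega(\delta):=\max_{i=1,2}\ \sup_{0\le t\le1}
V_a\bigl(u_i^{\gamma+t\delta,\gamma+\delta}-u_i\bigr)\to0
\qquad\text{as }\delta\to0.
\]
Using \eqref{eq:resolvent} and \eqref{eq:w} once more, we conclude that
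\[
V_s\Bigl(h_{\gamma+\delta}-h_\gamma+\sum_{i=1}^2\delta_i\,Gu_i\Bigr)
\le C\,V_a\Bigl(w_\delta+\sum_{i=1}^2\delta_iu_i\Bigr)
\le C|\delta|\,\omega(\delta)=o(|\delta|).
\]
This proves part (a).

\subsection{Response of an observable}
Let $\phi$ satisfy \eqref{eq:lq}. Put $s_0=1+\alpha-\frac1\beta<1$ and
$p=q/(q-1)$, and choose $s\in(s_0,1)$ with $s_0+p(s-s_0)<1$. H\"older's
inequality for the measure $x^{-s_0}dx$ gives
\[
A:=\int_0^1|\phi|\,x^{-s}\,dx
\le\Bigl(\int_0^1|\phi|^qx^{-s_0}\,dx\Bigr)^{1/q}
\Bigl(\int_0^1x^{-s_0-p(s-s_0)}\,dx\Bigr)^{1/p}<\infty.
\]
By \eqref{eq:pointwise}, $\int|\phi\,\varphi|\,dm\le A\,V_s(\varphi)$ for all
$\varphi\in\cW_s$. Part (a) therefore shows that $\phi\in L^1(\mu_\eta)$ for
$\eta$ near $\gamma$, and that $\sum_k\int|\phi\,\cL_\gamma^ku_i|\,dm<\infty$.
Integrating the expansion in part (a) against $\phi$, we obtain
\[
\cR_\phi(\gamma+\delta)-\cR_\phi(\gamma)
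=-\sum_{i=1}^2\delta_i\sum_{k=0}^\infty\int_0^1\phi\,\cL_\gamma^ku_i\,dm
+o(|\delta|).
\]
So $\cR_\phi$ is differentiable at $\gamma$, and the choice $\delta=-tv$ gives
the formula in part (b). \qed

\begin{remark}\label{rem:corner}
We justify the last sentence of Remark~\ref{rem:boundary}. Let
$\gamma=(\alpha,1)$, and suppose that the extension of $\cR_\phi$ were
differentiable at $\gamma$ for every bounded $\phi$. Its derivative in $\beta$
would vanish, so $Gu_2=0$ and $u_2=Gu_2-\cL_\gamma Gu_2=0$. As
$X_{\gamma,2}(1)=0$, this means that $X_{\gamma,2}\,\cN_{\gamma,2}h_\gamma=0$,
that is, $h_\gamma=0$ on $(\frac12,1)$. But \eqref{eq:lower} gives
$h_\gamma\ge3^{-N}h_\gamma(1/N)>0$ for large $N$.
\end{remark}

\end{document}
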